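# The triple sum formulas for 9j coefficients of SU(2) and $u_q(2)$ as reflections of a single formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** The seven triple sum formulas of Ališauskas for the $9j$ coefficients of $u_q(2)$ are proved without Racah coefficients and without very well-poised series. One formula is obtained from the recoupling definition, using extremal projectors and a single Chu–Vandermonde summation. This formula exhibits a symmetry under the reflection $j\to-j-1$ of the four entries of one $2\times2$ minor of the $9j$ array. The permutation symmetries extend this property to every minor, and reflection in six other minors gives the six remaining formulas. The SU(2) formulas are the case $q=1$.

## I. INTRODUCTION

Ališauskas and Jucys [1] found a triple sum for the Wigner $9j$ coefficient while studying the group Sp(4). Jucys and Bandzaitis [2] recovered it by a long Chu–Vandermonde rearrangement of a fourfold sum. Rosengren gave two further proofs [3,4], which have been regarded as the simplest available [5]. In the second, the $9j$ coefficient is expanded in products of three $6j$ coefficients, each is written as a suitable $_4F_3(1)$ series, and the outer sum is evaluated by Dougall's theorem.

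Ališauskas [6] extended this method to $u_q(2)$ and obtained seven different triple sums. His derivation uses seven arrangements of the $6j$ expansion, four expressions for the $q$-$6j$ coefficient, and three $q$-analogs of Dougall's sum. Karlsson's formula is also needed, case by case, to remove terms that violate the triangular conditions.

Our purpose is to prove all seven formulas with none of these tools. We derive one formula directly and obtain the others by substitution in it.

Several ideas are borrowed. The use of extremal projectors for coupling coefficients of $u_q(2)$ follows Smirnov, Tolstoy and Kharitonov [7,8]. An extremal weight was used to make the braiding diagonal for stretched coefficients in Sec. IV B of Ref. [6]. The mirror reflection $j\to-j-1$ is familiar from Ref. [2], and Ref. [6] remarks, after deriving them separately, that five of its formulas are related by such reflections. Here the reflections are identified with the minors of the array, justified, and used as the proof.

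Section II collects standard facts. The first formula is derived in Sec. III and the other six in Sec. IV. The Appendix matches our notation with that of Ref. [6].

## II. PRELIMINARIES

### A. Clebsch–Gordan coefficients of $u_q(2)$

We take $q>0$, $q\ne1$. The case $q=1$ follows by continuity, and generic $q$ by analytic continuation. Put $[n]=(q^n-q^{-n})/(q-q^{-1})$ and $[n]!=[1]\cdots[n]$, with $1/[n]!=0$ for $n<0$, and

$$\nabla[abc]=\left(\frac{[a+b-c]!\,[a-b+c]!\,[a+b+c+1]!}{[b+c-a]!}\right)^{1/2}.\tag{2.1}$$

The orthonormal states $|j,n\rangle$ of the representation $V_j$ are labeled by the level $n=0,\dots,2j$, so that the weight $H$ equals $j-n$. The raising operator $E$ is the transpose of the lowering operator $F$, and

$$F^r|j,n\rangle=\frac{\nu_j(n+r)}{\nu_j(n)}|j,n+r\rangle,\qquad \nu_j(n)=\left(\frac{[n]!}{[2j-n]!}\right)^{1/2}.\tag{2.2}$$

States beyond level $2j$ are zero. On a tensor product, $X=E,F$ acts as $X\otimes q^{-H}+q^H\otimes X$. The $q$-binomial theorem gives

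$$F^r|n_1,n_2\rangle=\sum_i\frac{[r]!\,q^{(r-i)(j_1-n_1)-i(j_2-n_2)}}{[i]!\,[r-i]!}\,\frac{\nu_{j_1}(n_1+i)\,\nu_{j_2}(n_2+r-i)}{\nu_{j_1}(n_1)\,\nu_{j_2}(n_2)}\,|n_1+i,n_2+r-i\rangle.\tag{2.3}$$

Let $C^{j_1j_2j}_{n_1,n_2,n}=\langle n_1,n_2|j,n\rangle$ be the Clebsch–Gordan (CG) coefficient. Put $n_0=j_1+j_2-j$ and $\theta=\theta(j_1,j_2,j)=\frac12n_0(j+j_2-j_1+1)$. The highest vector is [7,9]

$$C^{j_1j_2j}_{i,n_0-i,0}=\frac{(-1)^iq^{i(j+1)-\theta}\,[2j+1]!^{1/2}}{\nabla[jj_1j_2]\,\nu_{j_1}(i)\,\nu_{j_2}(n_0-i)}.\tag{2.4}$$

Applying $F^n$ by means of (2.3) gives Racah's form

$$C^{j_1j_2j}_{n_1,n_2,n}=\frac{q^{nj_1-n_1j-\theta}[2j+1]^{1/2}[n]!\,\nu_{j_1}(n_1)\nu_{j_2}(n_2)}{\nabla[jj_1j_2]\,\nu_j(n)}\sum_i\frac{(-1)^iq^{i(2j+1-n)}[2j_1-i]!\,[j+j_2-j_1+i]!}{[i]!\,[n_0-i]!\,[n_1-i]!\,[n-n_1+i]!}.\tag{2.5}$$

Since $\nabla[jj_1j_2]\,\nu_{j_2}(n_0)^2=\nabla[j_1j_2j]$, the case $n_1=0$ reads

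$$C^{j_1j_2j}_{0,n_2,n}=q^{nj_1-\theta}\,\frac{([2j+1][2j_1]!)^{1/2}\,\nu_{j_2}(n_2)}{\nabla[j_1j_2j]\,\nu_j(n)}.\tag{2.6}$$

The standard symmetry relation [7,9,10]

$$C^{j_1j_2j}_{n_1,n_2,n}(q)=(-1)^{n_1}q^{n_1-j_1}\left(\frac{[2j+1]}{[2j_2+1]}\right)^{1/2}C^{j_1jj_2}_{n_1,\,2j-n,\,2j_2-n_2}(q^{-1})\tag{2.7}$$

turns (2.5) into

$$C^{dfc}_{m,l,n}=(-1)^mq^{m(f+1)+d(l-2f-1)+\theta(d,c,f)}\,\frac{[2c+1]^{1/2}[l]!\,\nu_d(m)}{\nabla[fcd]\,\nu_f(l)\,\nu_c(n)}\sum_z\frac{(-1)^zq^{-z(l+1)}[2d-z]!\,[c+f-d+z]!}{[z]!\,[c+d-f-z]!\,[m-z]!\,[c+f-d-n+z]!},\tag{2.8}$$

where $l=n-m+d+f-c$. For $0\le m\le2d$ and $0\le n\le 2c$, the sum in (2.8) vanishes unless $0\le l\le2f$. Indeed, it is empty for $l>2f$, and for $l<0$ it is proportional to a component of $F^{2f-l}|f,0\rangle=0$.

On vectors of weight $j$, the orthogonal projector onto the kernel of $E$ is the extremal projector [7,8]

$$P_j=\sum_{s\ge0}\frac{(-1)^s[2j+1]!}{[s]!\,[2j+1+s]!}F^sE^s.\tag{2.9}$$

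We also need the Chu–Vandermonde formula [11]. For integers $n\ge0$ and $\beta>\alpha\ge0$,

$$\sum_s\frac{(-1)^sq^{s(\beta-\alpha+n-1)}[\alpha+s]!}{[s]!\,[n-s]!\,[\beta+s]!}=\frac{q^{-n(\alpha+1)}[\alpha]!\,[\beta-\alpha+n-1]!}{[n]!\,[\beta+n]!\,[\beta-\alpha-1]!}.\tag{2.10}$$

### B. Definition and symmetries of the $q$-$9j$ coefficients

The braiding $\check R:V_{j_1}\otimes V_{j_2}\to V_{j_2}\otimes V_{j_1}$ commutes with $u_q(2)$. It is the flip composed with $q^{-2H\otimes H}(1+\cdots)$, where each omitted term contains a factor $E^r\otimes F^r$ with $r\ge1$. Hence

$$\langle0,n|\check R=q^{-2j_2(j_1-n)}\langle n,0|.\tag{2.11}$$

An array $J$ of nine spins is *admissible* if each row and column satisfies the triangular conditions and has an integer sum. Write $Z_{ab\dots}=-a(a+1)-b(b+1)-\cdots$. In Nomura's normalization [10], which is that of Ref. [6],

$$\{J\}=\begin{Bmatrix}a&b&e\\c&d&f\\h&k&g\end{Bmatrix}_q=\frac{q^{Z_{efhk}}\,\big\langle((ac)h,(bd)k)g,0\big|\check R_{23}\big|((ab)e,(cd)f)g,0\big\rangle}{([2e+1][2f+1][2h+1][2k+1])^{1/2}}.\tag{2.12}$$

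This coefficient is invariant under cyclic permutations of the rows, cyclic permutations of the columns, and transposition [10]. We call their compositions the *even symmetries*. They can carry any entry of the array to any position.

## III. DIRECT DERIVATION OF THE FIRST TRIPLE SUM FORMULA

### A. The formula

For integers $z=(z_1,z_2,z_3)$, introduce the numerator and denominator arguments

$$\begin{aligned}
N_1&=2h-z_1,&N_2&=a+c-h+z_1,&N_3&=g+k-h+z_1,\\
N_4&=2d-z_2,&N_5&=c+f-d+z_2,&N_6&=b+e-a+z_3,\\
N_7&=e+g-f+z_3,&N_8&=a+d+k-e-z_2-z_3,\\[4pt]
D_1&=c+h-a-z_1,&D_2&=g+h-k-z_1,&D_3&=d+k-b-z_2,\\
D_4&=c+d-f-z_2,&D_5&=b+d+k+1-z_2,&D_6&=a+b-e-z_3,\\
D_7&=f+g-e-z_3,&D_8&=2e+1+z_3,&D_9&=a+f-d-h+z_1+z_2,\\
D_{10}&=e+k-f-h+z_1+z_3.
\end{aligned}$$

With $p_1=a+k-h+z_1$, $p_2=f-k-d-1+z_2$ and $p_3=e-f-a-1+z_3$, put

$$Q=Z_{deh}+p_1p_2+p_1p_3+p_2p_3+p_1+p_2+p_3+1,\qquad K=\frac{\nabla[abe]\nabla[feg]\nabla[kbd]}{\nabla[ach]\nabla[fcd]\nabla[kgh]}.\tag{3.1}$$

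We shall prove that, for every admissible array,

$$\{J\}=\sum_zT(J;z),\qquad T(J;z)=(-1)^{c+h-a+z_1+z_2+z_3}\,q^QK\,\frac{\prod_{i=1}^8[N_i]!}{[z_1]!\,[z_2]!\,[z_3]!\prod_{i=1}^{10}[D_i]!}.\tag{3.2}$$

Here and below, $z$ runs over the integer points at which all denominator arguments are non-negative. At these points the $N_i$ are non-negative as well.

### B. Derivation

After a cyclic shift of the rows and of the columns, (2.12) becomes

$$\{J\}=\frac{q^{Z_{bceh}}\,U}{([2b+1][2c+1][2e+1][2h+1])^{1/2}},\qquad U=\big\langle((dk)b,(fg)e)a,0\big|\chi\big\rangle,\tag{3.3}$$

where $\chi=\check R_{23}|((df)c,(kg)h)a,0\rangle$. This is a highest vector of weight $a$ in $(V_d\otimes V_k)\otimes(V_f\otimes V_g)$. In terms of the operators acting on the two brackets, the condition $E\chi=0$ says that

$$(E\otimes1)\chi=-q^{a+1}(1\otimes E)\chi.\tag{3.4}$$

Put $u=d+k-b$, $v=f+g-e$ and $M=b+e-a$. We evaluate in two ways the number

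$$Y=\Big(\langle u,0|P_b\otimes\langle0,v|P_eE^M\Big)\chi .$$

*First evaluation.* The two bras are multiples of $\langle b,0|$ and $\langle e,M|$, and the component of $\chi$ in $V_b\otimes V_e$ is $U|a,0\rangle$. Thus $Y=U\,C^{dkb}_{u,0,0}\,C^{fge}_{0,v,0}\,C^{bea}_{0,M,0}\,\nu_e(M)/\nu_e(0)$. By (2.4),

$$Y=(-1)^uq^{\theta(k,d,b)-\theta(b,e,a)-\theta(f,g,e)}\left(\frac{[2a+1]!\,[2f]!\,[2k]!}{[2b+1][2e+1]}\right)^{1/2}\frac{[2b+1]!\,[2e+1]!\,\nu_d(u)\nu_g(v)}{\nabla[abe]\nabla[feg]\nabla[kbd]}\,U.\tag{3.5}$$

*Second evaluation.* Expand $P_e$ by (2.9), with summation parameter $z_3$. The power $E^{M+z_3}$ can be transferred to the first bracket by (3.4), where it annihilates $\langle b,0|$ if $M+z_3>2b$. We may therefore keep only the terms with $D_6\ge0$.

Next expand $P_b$, with parameter $s$, and transfer $E^s$ to the second bracket. The powers of $F$ act on the bras by (2.3), each giving one term. Hence

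$$Y=[2b+1]!\,[2e+1]!\sum_{s,z_3}\frac{(-1)^{z_3}q^{s(a+1-k)+fz_3}\,\nu_d(u)\nu_g(v)}{[s]!\,[2b+1+s]!\,[z_3]!\,[D_8]!\,\nu_d(u-s)\nu_g(v-z_3)}\Big(\langle u-s,0|\otimes\langle0,v-z_3|E^{N_6+s}\Big)\chi.\tag{3.6}$$

Expand the last bra by the transpose of (2.3), and denote the resulting level in $V_g$ by $N_3=g+k-h+z_1$. The level in $V_f$ is then $l=l_0+s$, where $l_0=b+f+h-a-k-z_1$, and

$$\langle0,v-z_3|E^{N_6+s}=\sum_{z_1}\frac{[N_6+s]!\,q^{fD_{10}-l(e-f+z_3)}}{[l]!\,[D_{10}]!}\,\frac{\nu_f(l)\nu_g(N_3)}{\nu_f(0)\nu_g(v-z_3)}\,\langle l,N_3|.\tag{3.7}$$

The factor $V_k$ is at level zero, so the braiding is diagonal by (2.11):

$$\langle u-s,0,l,N_3|\chi\rangle=q^{-2k(f-l)}\,C^{dfc}_{u-s,\,l,\,D_1}\,C^{kgh}_{0,N_3,z_1}\,C^{cha}_{D_1,z_1,0}.\tag{3.8}$$

Insert (2.8), with parameter $z_2$, together with (2.6) and (2.4). The factorial $[l]!$ cancels. By the remark after (2.8), the restriction $0\le l\le2f$ may now be dropped. The $\nu$-factors that depend on summation parameters cancel, apart from

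$$\nu_h(z_1)^{-2}=\frac{[N_1]!}{[z_1]!},\quad\nu_c(D_1)^{-2}=\frac{[N_2]!}{[D_1]!},\quad\nu_g(N_3)^2=\frac{[N_3]!}{[D_2]!},\quad\nu_g(v-z_3)^{-2}=\frac{[N_7]!}{[D_7]!}.$$

Comparison with (3.5) and (3.3) gives

$$\begin{aligned}\{J\}=K\sum_z{}&\frac{(-1)^{D_1+z_2+z_3}\,q^{Z_{bceh}+Q_0}\,[N_1]![N_2]![N_3]![N_4]![N_5]![N_7]!}{[z_1]![z_2]![z_3]![D_1]![D_2]![D_4]![D_7]![D_8]![D_9]![D_{10}]!}\\&\times\sum_s\frac{(-1)^sq^{sN_8}[N_6+s]!}{[s]!\,[D_3-s]!\,[2b+1+s]!},\end{aligned}\tag{3.9}$$

with $D_6\ge0$. The exponent, collected from (3.5)–(3.8) at $s=0$, is

$$\begin{aligned}Q_0={}&fz_3+fD_{10}-l_0(e-f+z_3)-2k(f-l_0)+u(f+1)+d(l_0-2f-1)\\&-z_2(l_0+1)+kz_1+(a+1)D_1\\&+\theta(d,c,f)-\theta(k,g,h)-\theta(c,h,a)+\theta(b,e,a)+\theta(f,g,e)-\theta(k,d,b).\end{aligned}$$

The last line equals $c^2-d^2-f^2+k^2+ab-ac-bk+df+ef-hk+b-k$.

The sum over $s$ is (2.10) with $\alpha=N_6$, $\beta=2b+1$ and $n=D_3$. Its value is

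$$q^{-D_3(N_6+1)}\frac{[N_6]!\,[N_8]!}{[D_3]!\,[D_5]!\,[D_6]!}.$$

Multiplying out gives $Z_{bceh}+Q_0-D_3(N_6+1)=Q$. This proves (3.2).

## IV. THE REMAINING FORMULAS AS REFLECTIONS IN THE MINORS

### A. The reflected formulas

The *minor* of an entry $x$ consists of the four entries lying neither in its row nor in its column. If the row and the column of $x$, read cyclically, are $(x,y,y')$ and $(x,t,t')$, put

$$\varepsilon_x=(x-y+y')+(x-t+t').$$

For each $x$ in Table I, define $T^x(J;z)$ from $T(J;z)$ as follows.

1. In the sign, in $Q$ and in all $N_i$ and $D_i$, replace each entry $j$ of the minor by $-j-1$.
2. Move the *marked* factorials across the fraction bar by the rule $[n]!\to1/[-n-1]!$.
3. In $K$, keep the original entries and invert each $\nabla$ whose first argument belongs to the minor.
4. Multiply by $(-1)^{\varepsilon_x+\delta_x}$, where $\delta_x$ is also subjected to the replacement of step 1.

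**TABLE I.** Data for the reflections. The column $\omega_x$ is used only in the proof.

| $x$ | Minor | Marked numerators | Marked denominators | $\delta_x$ | $\omega_x$ |
|---|---|---|---|---|---|
| $h$ | $b,d,e,f$ | $N_4,N_6$ | $D_5,D_8$ | $0$ | $a+e+k-d+1$ |
| $f$ | $a,b,h,k$ | $N_1,N_8$ | $D_5,D_6$ | $-z_1$ | $2b-2h$ |
| $g$ | $a,b,c,d$ | $N_2,N_4,N_8$ | $D_4,D_5,D_6$ | $d+k-b-D_1$ | $b-c+k-f$ |
| $d$ | $a,e,g,h$ | $N_1,N_7$ | $D_2,D_8$ | $0$ | $e-h+f-k$ |
| $k$ | $a,c,e,f$ | $N_2,N_5$ | $D_8,D_9$ | $-z_3$ | $2e-2c$ |
| $e$ | $c,d,h,k$ | $N_1,N_5$ | $z_2,D_1$ | $0$ | $d-h-a-f-1$ |
| $b$ | $c,f,g,h$ | $N_2,N_3,N_5$ | $z_1,D_7,D_9$ | $N_7-a-h+c$ | $g-c-a-k-1$ |

The main result is that, *for every admissible array and each of these seven entries,*

$$\{J\}=\sum_zT^x(J;z).\tag{4.1}$$

These are the seven formulas of Ref. [6], as detailed in the Appendix.

The case $x=h$ is already proved. The substitution $\tau$: $a\leftrightarrow k$, $c\leftrightarrow g$, $d\leftrightarrow e$ is an even symmetry, and inspection gives

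$$T^h(J;z_1,z_2,z_3)=T(\tau J;z_1,z_3,z_2).\tag{4.2}$$

Indeed, the reflection interchanges the forms of the $z_2$ and $z_3$ factorials and those of $p_2$ and $p_3$. The factor $(-1)^{\varepsilon_h}$ changes $(-1)^{c+h-a}$ into $(-1)^{g+h-k}$.

### B. Continuation along a minor

It remains to show that the right-hand side of (4.1) does not depend on $x$. We do so by expressing it in terms of the $9j$ coefficient alone.

Let $J_\mu$ be the array obtained from $J$ by replacing each entry $j$ of the minor of $x$ by $\mu-j-1$. It is admissible for all large integers $\mu$, while $J_0$ is the reflected array. To remove square roots, let $W(J)$ be the product, over the three rows and three columns, of

$$\Delta[j_1j_2j_3]=\left(\frac{[j_1+j_2-j_3]!\,[j_1-j_2+j_3]!\,[j_2+j_3-j_1]!}{[j_1+j_2+j_3+1]!}\right)^{1/2}.$$

We use one elementary observation. For integers $\alpha,\beta$, the ratio $[2\mu+\alpha]!/[2\mu+\beta]!$ is a rational function of $q^\mu$. If $\beta<0$, this function is regular at $\mu=0$, and since $[-n]=-[n]$,

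$$\left.\frac{[2\mu+\alpha]!}{[2\mu+\beta]!}\right|_{\mu=0}=(-1)^{\alpha-\beta}\frac{[-\beta-1]!}{[-\alpha-1]!}.\tag{4.3}$$

Both sides vanish when $\alpha\ge0$.

Apply (3.2) to $J_\mu$. For $x=e$ shift $z_2\to z_2+2\mu$, and for $x=b$ shift $z_1\to z_1+2\mu$. In every case, the marked arguments then grow by $2\mu$ and the other arguments do not depend on $\mu$. The sign does not depend on $\mu$ either, and $Q$ changes by $-2\mu^2$ plus an integer multiple of $\mu$.

*The summation range.* Let $\Omega$ be the set of $z$ at which the unmarked denominator arguments are non-negative. These arguments bound each $z_i$ on both sides, with $D_9$ giving the lower bound of $z_2$ for $x=e$, and $D_{10}$ that of $z_1$ for $x=b$. Thus $\Omega$ is finite, and it is the summation range for all large $\mu$.

*Regularity.* On $\Omega$, every marked denominator argument is negative at $\mu=0$. To see this, note that $j_1+j_2-j_3$ and $j_1+j_2+j_3+1$ become negative when two members $j_1,j_2$ of an admissible triangle are reflected. Each marked $D_i$ with $i\le7$ is such a number minus an unmarked $z_r$. The remaining cases follow from

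$$z_1=(c+h-a)-D_1,\quad z_2=(d+k-b)-D_3,\quad D_8=(a+b+e+1)-D_6,\quad D_9=2c-D_1-D_4.$$

In each relevant row of Table I, the first term on the right is negative and the subtracted arguments are unmarked. The marked numerators and denominators are equal in number, so (4.3) applies to them in pairs. It produces step 2.

*The prefactor.* The quotient $K/W$ is a product of three factors of each of the forms

$$\frac{\nabla}{\Delta}=\frac{[j_1+j_2+j_3+1]!}{[j_2+j_3-j_1]!},\qquad\frac1{\nabla\Delta}=\frac1{[j_1+j_2-j_3]!\,[j_1-j_2+j_3]!}.$$

Each of $a,f,k$ occurs as $j_1$ once in each form. Hence the growing factorials of $K/W$ also pair off, and all their arguments are negative at $\mu=0$. Up to sign, (4.3) interchanges the two forms when $j_1$ lies in the minor and preserves them otherwise. This produces step 3, divided by $W(J)$.

*The sign.* The exponent of $-1$ in (4.3) is the sum of the growing numerator arguments minus the sum of the growing denominator arguments. The contribution of $K/W$ is $\omega_x+\eta_x$. Here $\eta_x$ is $2$ plus the sum of the four entries that share a row or column with $x$. To obtain $\omega_x$, count each $\nabla[j_1j_2j_3]$ with the sign of its exponent in $K$. It contributes $j_1+j_2+\frac12$ if $j_1,j_2$ lie in the minor, and $j_1+\frac12$ if $j_2,j_3$ do. Each row of Table I satisfies

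$$\sum_{\text{marked numerators}}N-\sum_{\text{marked denominators}}D+\omega_x=\delta_x-1,$$

so the total exponent is $\delta_x-1+\eta_x$.

We have shown that, for large integers $\mu$,

$$q^{2\mu^2}\,\frac{\{J_\mu\}}{W(J_\mu)}=R_{J,x}(q^\mu),\tag{4.4}$$

where $R_{J,x}$ is a rational function, regular at $1$, and that

$$\sum_zT^x(J;z)=(-1)^{\varepsilon_x+\eta_x+1}\,W(J)\,R_{J,x}(1).\tag{4.5}$$

A rational function is determined by infinitely many values, so (4.4) defines $R_{J,x}$ in terms of the $9j$ coefficient alone. Consequently, the right-hand side of (4.5) is unchanged when an even symmetry is applied simultaneously to the array and to the position of $x$.

Choose an even symmetry that carries $x$ to the position of $h$, and let $J'$ be the image of $J$. By (4.5), (4.2) and (3.2),

$$\sum_zT^x(J;z)=\sum_zT^h(J';z)=\{\tau J'\}=\{J\}.$$

This proves (4.1).

## V. CONCLUDING REMARKS

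The seven triple sums are one formula seen through seven minors. Beyond the standard facts of Sec. II, the proof contains one summation, Eq. (3.9), and one continuation, Eq. (4.3). The two expressions that Ref. [6] treats separately, because of their partly restricted summation intervals, arise from the two minors for which a summation parameter moves with $\mu$.

If the $6j$ formulas and Dougall's theorem are granted, Ref. [4] remains a very short route to the one classical formula. The present argument dispenses with these prerequisites and needs no further summation for the other six formulas. The $12j$ formulas of Ref. [6] are separate results and are not treated here.

## APPENDIX: CORRESPONDENCE WITH THE FORMULAS OF ALIŠAUSKAS

Equation (3.2) is Eq. (3.1a) of Ref. [6], and (4.2) identifies it with the case $x=h$. Besides $\tau$, introduce the even symmetries

$$\rho:\ a\to k\to f\to a,\ \ g\to c\to b\to g,\ \ h\to d\to e\to h;\qquad\sigma:\ a\leftrightarrow f,\ \ b\leftrightarrow g,\ \ d\leftrightarrow h.$$

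After the substitutions in Table II, each equation of Ref. [6] agrees term by term with (4.1).

**TABLE II.** Substitutions to be made in the equations of Ref. [6].

| $x$ | Equation | Spins | Its $(z_1,z_2,z_3)$ in our notation |
|---|---|---|---|
| $f$ | (3.1b) | $\rho$ | $(z_2,\ f+g-e-z_3,\ z_1)$ |
| $g$ | (3.1c) | $\rho^{-1}$ | $(f+g-e-z_3,\ z_1,\ b+k-d-z_2)$ |
| $d$ | (3.1d) | $\rho^{-1}$ | $(z_3,\ a+c-h-z_1,\ z_2)$ |
| $k$ | (3.1e) | $\rho^{-1}$ | $(z_3,\ z_1,\ z_2)$ |
| $e$ | (3.4a) | $\sigma$ | $(-b-d-k-2-z_2,\ g+k-h-z_1,\ z_3)$ |
| $b$ | (3.4b) | $\tau$ | $(-a-c-h-2-z_1,\ a+b-e-z_3,\ z_2)$ |

Two misprints in the exponents of $q$ in the arXiv text must be corrected for this comparison:

- In its Eq. (3.1d), $z_3(b-a+f+h+k)$ should read $z_3(b-a+f-h+k)$.
- In its Eq. (3.1e), $+(f-b)(f-b+1)$ should read $-(b-f)(b-f+1)$.

The second correction can be checked at $a=f=k=0$, with all other entries equal to $j$, where the coefficient is $q^{-4j(j+1)}/[2j+1]^2$.
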